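\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\uR}{\underline{\mathrm{R}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rank}

\title[Elementary proofs of strict submultiplicativity]{Elementary proofs of strict submultiplicativity for curves and for points of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69; 14N07, 14H50}
\keywords{rank, border rank, secant variety, rational normal curve}

\begin{document}

\begin{abstract}
Ballico, Bernardi, Gesmundo, Oneto and Ventura showed that the rational normal curve is the only curve in $\bbP^{2k}$ whose border rank is multiplicative on tensor squares. Their argument rests on generic identifiability and on a classification theorem of Catalano-Johnson. We give a direct proof that needs neither: we differentiate the equation of the secant hypersurface and read off one hyperplane section of the curve. We also prove their theorem on products of points of rank two without any case analysis.
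\end{abstract}

\maketitle

\section{Introduction}

All vector spaces are complex and of finite dimension. A \emph{variety} $X\subseteq\bbP V$ is closed, reduced, irreducible and spans $\bbP V$; it may be singular. A \emph{curve} is a variety of dimension one. We write $\widehat X\subseteq V$ for the cone over $X$, and use the same letter for a point and for a vector representing it.

The \textbf{rank} $\R_X(p)$ is the least number of elements of $\widehat X$ with sum $p$. The \textbf{secant variety} $\sigma_r(X)$ is the closure of $\{p:\R_X(p)\le r\}$, and the \textbf{border rank} $\uR_X(p)$ is the least $r$ with $p\in\sigma_r(X)$. Multiplying decompositions shows that, for the Segre product $X_1\times X_2\subseteq\bbP(V_1\otimes V_2)$,
\[
\R_{X_1\times X_2}(p_1\otimes p_2)\le\R_{X_1}(p_1)\R_{X_2}(p_2),\qquad
\uR_{X_1\times X_2}(p_1\otimes p_2)\le\uR_{X_1}(p_1)\uR_{X_2}(p_2).
\]
Examples of strict inequality were found by Christandl, Jensen and Zuiddam \cite{CJZ} for rank, and by Christandl, Gesmundo and Jensen \cite{CGJ} for border rank.

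Ballico, Bernardi, Gesmundo, Oneto and Ventura \cite{BBGOV} then proved two main theorems. The first decides when a product of two points of rank two has rank three. Their proof goes through a list of matrix normal forms. The underlying dependent sets of four product vectors were later classified by cohomology in \cite{Bal} and by computer algebra in \cite{CAET}.

The second and deeper theorem concerns a curve $X\subseteq\bbP^{2k}$. It says that the degree of the hypersurface $\sigma_k(X)$ exceeds its multiplicity at a generic point of $X$ by at least two, unless $X$ is a rational normal curve. By \cite{CGJ}, such a gap produces strict submultiplicativity. The proof in \cite{BBGOV}, which is the only one we know of, projects $X$ from one of its points. It then uses the Trisecant Lemma and generic identifiability of curves to reduce to a theorem of Catalano-Johnson \cite[Theorem 3.4]{CJ}: a curve in $\bbP^{2k-1}$ with a single $k$-secant $\bbP^{k-1}$ through a generic point is a rational normal curve. The related classification of Ciliberto and Russo \cite[Theorem 6.1]{CR} also builds on Catalano-Johnson's work.

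\medskip
\noindent{\bf Contributions and structure of the paper.}
\begin{itemize}
\item In Section \ref{sec:two}, we prove the first theorem by moving one summand to the other side of a decomposition and comparing column spaces; see Theorem \ref{thm:two}.
\item In Section \ref{sec:border}, we prove the second theorem with none of the three tools just listed; see Theorem \ref{thm:curves}. If the gap is one, the equation of $\sigma_k(X)$ has a nonzero linear derivative, and its quadratic derivatives show that this linear form cuts exactly $k$ double points on $X$. Hence $\deg X=2k$. Besides basic dimension theory and B\'ezout's Theorem, we use only the textbook fact that a curve of degree $n$ spanning $\bbP^n$ is a rational normal curve \cite[Proposition 18.9]{Har}. The consequence for rank and border rank is Corollary \ref{cor:curves}.
\end{itemize}

The statements are those of \cite{BBGOV}; our contribution lies in the proofs. Differentiating equations of secant varieties to obtain quadrics is the familiar idea of prolongation, see \cite{LM,SS}. Derivatives along points of $X$ are used by Choe and Kwak \cite{CK}, in the form of partial elimination ideals. The quadrics $Q_i$ below are cones over the tangential projections studied in \cite{CR,CK}. No result of these papers is needed.

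\section{Multisecant lines and points of rank two}\label{sec:two}

A line is \textbf{multisecant} to $X$ if it contains three distinct points of $X$. We regard elements of $V_1\otimes V_2$ as matrices. Recall that $a\otimes b+a'\otimes b'$ has matrix rank two exactly when $a,a'$ are independent and $b,b'$ are independent. Its column and row spaces are then $\langle a,a'\rangle$ and $\langle b,b'\rangle$.

\begin{theorem}[{\cite[Theorem 2.6]{BBGOV}}]\label{thm:two}
Let $p_1,p_2$ have rank two with respect to varieties $X_1,X_2$. Then $\R_{X_1\times X_2}(p_1\otimes p_2)\in\{3,4\}$. Given $a_1,a_2,a_3\in X_1$ and $b_1,b_2,b_3\in X_2$, the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $p_1\otimes p_2$ has rank three and lies in $\langle a_1\otimes b_1,a_2\otimes b_2,a_3\otimes b_3\rangle$;
\item the $a_j$ are three distinct points of a line $\bbP L_1$ through $p_1$, the $b_j$ are three distinct points of a line $\bbP L_2$ through $p_2$, and the projectivity $\varphi:\bbP L_1\to\bbP L_2$ with $\varphi(a_j)=b_j$ sends $p_1$ to $p_2$.
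\end{enumerate}
\end{theorem}

\begin{proof}
The rank is at most $2\cdot2$. Suppose $p_1\otimes p_2=\sum_{j=1}^r a_j\otimes b_j$ with nonzero $a_j\in\widehat X_1$ and $b_j\in\widehat X_2$. For every $i$,
\[
p_1\otimes p_2-a_i\otimes b_i=\sum_{j\ne i}a_j\otimes b_j .
\]
The left side has matrix rank two, because $p_1\notin X_1$ and $p_2\notin X_2$. Hence $r\ge3$. If $r=3$, comparing column spaces gives an equality of two-dimensional spaces
\[
\langle p_1,a_i\rangle=\langle a_j,a_l\rangle\qquad\text{whenever }\{i,j,l\}=\{1,2,3\}.
\]
So the $a_j$ are distinct points of a line $\bbP L_1$ through $p_1$. Comparing row spaces, the $b_j$ are distinct points of a line $\bbP L_2$ through $p_2$.

Under either (i) or (ii), we can therefore identify $L_1=L_2=L$ by means of $\varphi$, so that $a_j=b_j$ in $\bbP L$. We finish as in \cite{BBGOV}. The three squares $a_j\otimes a_j$ span the symmetric tensors in $L\otimes L$, and $p_1\otimes p_2$ is symmetric if and only if $p_1=p_2$ in $\bbP L$.
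\end{proof}

In particular, if $\R_X(p)=2$, then $p\otimes p$ has rank three when $p$ is on a multisecant line, and rank four otherwise.

\section{Secant hypersurfaces and strict submultiplicativity of border rank}\label{sec:border}

For $v\in V$, let $\partial_v$ be the derivative in the direction $v$. Let $X\subseteq\bbP V$ be a variety, let $F$ be a nonzero form on $V$, and let $m\le\deg F$. Then
\begin{equation}\label{eq:span}
\partial_{z_1}\cdots\partial_{z_m}F\ne0\qquad\text{for generic }z_1,\dots,z_m\in\widehat X,
\end{equation}
because this expression is a nonzero multilinear function on $V^m$ and $\widehat X$ spans $V$.

\subsection{Multidrop lines and derivatives}
Suppose that $\sigma_k(X)$ is a hypersurface with irreducible equation $F$. For $z\in X$, set
\[
\delta(z)=\deg\sigma_k(X)-\mult_{\sigma_k(X)}(z).
\]
In coordinates $x_0,\dots,x_n$ with $z=(1,0,\dots,0)$, the definition of multiplicity says that $\delta(z)$ is the degree of $F$ in $x_0$. So $\delta(z)\ge1$ for generic $z$, by \eqref{eq:span}, and
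\begin{equation}\label{eq:gap}
\delta(z)=1\ \text{ for generic }z\in X
\quad\Longleftrightarrow\quad
\partial_z^2F=0\ \text{ for all }z\in\widehat X.
\end{equation}

The next lemma is the multidrop construction of \cite[Section 4]{CGJ}, based on an identity from \cite{CJZ}. It is needed only for Corollary \ref{cor:curves}.

\begin{lemma}\label{lem:drop}
If $\delta(z)\ge2$ for some $z\in X$, then there is a point $p$ with $\R_X(p)=\uR_X(p)=k+1$ and $\R_{X\times X}(p\otimes p)\le(k+1)^2-1$.
\end{lemma}

\begin{proof}
Let $v\in V$ be generic. Since $F$ is irreducible, its discriminant with respect to $x_0$ is nonzero, so $t\mapsto F(v+tz)$ has exactly $\delta(z)$ distinct roots. The zeros of $F$ of rank greater than $k$ lie in a closed subset of codimension at least two in $V$, which the line $v+\bbC z$ avoids.

Choose roots $s,t$ with $|t-s|$ maximal, so that $2t-s$ is not a root. Set
\[
q_0=v+sz,\qquad q_1=v+tz,\qquad y=(t-s)z,\qquad p=q_0+2y=q_1+y.
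\]
Then $q_0,q_1$ have rank at most $k$ and $F(p)\neq0$, so $\R_X(p)=\uR_X(p)=k+1$. Finally,
\[
p\otimes p=q_0\otimes q_0+2\,q_1\otimes y+2\,y\otimes q_1
\]
has rank at most $k^2+2k$.
\end{proof}

\subsection{Curves in even-dimensional space}
From now on, $k\ge1$ and $X\subseteq\bbP V=\bbP^{2k}$ is a curve.

\begin{notation}
Near a smooth point $z\in X$, parametrize $X$ by an analytic arc $z(t)=z+tu+O(t^2)$ in $\widehat X$. The plane $T_z=\langle z,u\rangle\subseteq V$ is the tangent space to $\widehat X$ at $z$.
\end{notation}

We first recall three classical facts, with their proofs.

\begin{lemma}\label{lem:classical}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item For generic $z_1,\dots,z_k\in X$, the sum $T_{z_1}+\dots+T_{z_k}$ is direct.
\item $\sigma_k(X)$ is a hypersurface.
\item A nonzero form vanishing on $\sigma_k(X)$ has degree at least $k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
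(i) Let $W$ be a sum of fewer than $k$ tangent planes, and let $f,g$ be independent linear forms vanishing on $W$. The function $f/g$ is nonconstant on $X$, so its derivative at a generic $z$ is nonzero: $f(u)g(z)-f(z)g(u)\ne0$. Thus $T_z\cap W=0$, and we conclude by induction.

(ii) The cone over $\sigma_k(X)$ is the closure of the image of the addition map $\widehat X^k\to V$. The source is irreducible of dimension $2k$, and the differential is generically injective by (i).

(iii) Let $F$ vanish on $\sigma_k(X)$ and have degree $d\le k$. Then $F(t_1z_1+\dots+t_dz_d)=0$ for all $z_i\in\widehat X$ and $t_i\in\bbC$. The coefficient of $t_1\cdots t_d$ is $\partial_{z_1}\cdots\partial_{z_d}F$, so $F=0$ by \eqref{eq:span}.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{BBGOV}}]\label{thm:curves}
For every curve $X\subseteq\bbP^{2k}$, the variety $\sigma_k(X)$ is a hypersurface. For generic $z\in X$, the difference $\deg\sigma_k(X)-\mult_{\sigma_k(X)}(z)$ equals $1$ if $X$ is a rational normal curve of degree $2k$, and is at least $2$ otherwise.
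\end{theorem}

\begin{proof}
By Lemma \ref{lem:classical}, $\sigma_k(X)$ is a hypersurface whose irreducible equation $F$ has degree $d\ge k+1$. By \eqref{eq:gap}, we must show that $X$ is a rational normal curve if and only if $\partial_z^2F=0$ for all $z\in\widehat X$.

Let $X$ be the rational normal curve, parametrized by $(1,t,\dots,t^{2k})$. The Hankel matrix $M(x)=(x_{i+j})_{0\le i,j\le k}$ has rank one on $X$. So $\det M$ is a nonzero form of degree $k+1$ vanishing on $\sigma_k(X)$, and we may take $F=\det M$. For $z\in\widehat X$, the polynomial $\det(M(x)+tM(z))$ has degree at most one in $t$, that is, $\partial_z^2F=0$.

Conversely, assume $\partial_z^2F=0$ for all $z\in\widehat X$. This has two consequences.
\begin{enumerate}[\upshape(a)]
\item \emph{If $z\in X$ is smooth and $v\in T_z$, then $\partial_v\partial_zF=0$.} Indeed, differentiating $\partial_{z(t)}^2F=0$ at $t=0$ gives $\partial_u\partial_zF=0$.
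\item \emph{Every derivative $G=\partial_{v_1}\cdots\partial_{v_{d-e}}F$ of degree $e\ge2$ vanishes on $X$.} Indeed, $e!\,G(z)=\partial_z^eG=0$ for $z\in\widehat X$.
\end{enumerate}
Fix generic $z_1,\dots,z_k\in X$, with arcs $z_i(t)=z_i+tu_i+O(t^2)$. By Lemma \ref{lem:classical}(i), there is a basis $z_1,u_1,\dots,z_k,u_k,w$ of $V$. Let $a_1,b_1,\dots,a_k,b_k,c$ be the dual coordinates. Set
\[
D=\prod_{l=1}^k\partial_{z_l},\qquad D_i=\prod_{l\ne i}\partial_{z_l},\qquad D_{ij}=\prod_{l\ne i,j}\partial_{z_l}\quad(i\neq j).
\]

\smallskip
\noindent{\bf Claim 1.} \emph{We have $d=k+1$ and, after rescaling $F$, $DF=c$.}

By \eqref{eq:span}, $DF\ne0$, and by (a) it involves no $a_l$ and no $b_l$. So we may assume $DF=c^{d-k}$. Since $c$ does not vanish identically on $X$, (b) forces $d-k=1$.

\smallskip
\noindent{\bf Claim 2.} \emph{For each $i$, the curve $X$ lies on a quadric}
\[
Q_i=\alpha_ib_i^2+c\,(a_i+\beta_ib_i+\gamma_ic),\qquad \alpha_i,\beta_i,\gamma_i\in\bbC,\quad\alpha_i\ne0.
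\]

Take $Q_i=D_iF$, which vanishes on $X$ by (b). By (a) it involves only $a_i,b_i,c$, and $\partial Q_i/\partial a_i=DF=c$. So it has the displayed form. If $\alpha_i$ were zero, then $X$ would lie in a union of two hyperplanes, which is impossible.

\smallskip
\noindent{\bf Claim 3.} \emph{The hyperplane $\{c=0\}$ meets $X$ only at $z_1,\dots,z_k$.}

Let $y\in X$ with $c(y)=0$. Claim 2 gives $b_i(y)=0$ for all $i$, so $y\in\langle z_1,\dots,z_k\rangle$. For $i\ne j$, the quadric $Q_{ij}=\partial_wD_{ij}F$ vanishes on $X$ by (b). The constant $\partial_{z_l}\partial_{z_m}Q_{ij}$ equals $\partial_wc=1$ if $\{l,m\}=\{i,j\}$. Otherwise it is zero, since one of the operators $\partial_{z_1},\dots,\partial_{z_k}$ is applied to $F$ twice. Hence $Q_{ij}$ restricts to $a_ia_j$ on $\langle z_1,\dots,z_k\rangle$. It follows that at most one $a_i(y)$ is nonzero, which proves the claim.

\smallskip
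Finally, substituting the arc $z_i(t)$ into $Q_i=0$ gives
\[
c(z_i(t))=-\alpha_it^2+O(t^3).
\]
So $\{c=0\}$ meets $X$ with multiplicity exactly two at each of the smooth points $z_1,\dots,z_k$, and nowhere else. By B\'ezout's Theorem $\deg X=2k$, and $X$ is a rational normal curve.
\end{proof}

\begin{example}
For the rational normal quartic,
\[
F=x_0x_2x_4-x_0x_3^2-x_1^2x_4+2x_1x_2x_3-x_2^3 .
\]
With $z_1=(1,0,0,0,0)$ and $z_2=(0,0,0,0,1)$, we can take $(a_1,b_1,c,b_2,a_2)=(x_0,\dots,x_4)$. The derivatives in the proof are
\[
DF=x_2,\qquad Q_1=x_0x_2-x_1^2,\qquad Q_2=x_2x_4-x_3^2,\qquad Q_{12}=x_0x_4+2x_1x_3-3x_2^2 .
\]
\end{example}

\begin{corollary}\label{cor:curves}
Let $X\subseteq\bbP^{2k}$ be a curve. If $X$ is not a rational normal curve, then some point $p$ satisfies
\[
\uR_{X\times X}(p\otimes p)\le\R_{X\times X}(p\otimes p)<(k+1)^2=\uR_X(p)^2=\R_X(p)^2 .
\]
If $X$ is a rational normal curve, then $\uR_{X\times X}(p\otimes q)=\uR_X(p)\,\uR_X(q)$ for all $p,q\in\bbP^{2k}$.
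\end{corollary}

\begin{proof}
The first part follows from Theorem \ref{thm:curves} and Lemma \ref{lem:drop}.

The second is the flattening argument of \cite{CJZ,BBGOV}. For the rational normal curve, Sylvester's theorem says that $\sigma_r(X)=\{p:\rk M(p)\le r\}$ for $r\le k$; see \cite[Proposition 9.7]{Har}. Also $\sigma_{k+1}(X)=\bbP^{2k}$, since a generic line through a generic $z\in X$ meets $\sigma_k(X)$ at a second point. Thus $\uR_X(p)=\rk M(p)$ for all $p$. The linear map $M\otimes M$ sends $X\times X$ to matrices of rank one, so
\[
\uR_{X\times X}(p\otimes q)\ge\rk\bigl(M(p)\otimes M(q)\bigr)=\uR_X(p)\,\uR_X(q).
\]
The opposite inequality always holds.
\end{proof}

\end{document}
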